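# ON THE LOCUS OF HODGE CLASSES, WITHOUT SL(2)-ORBITS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In a smooth projective family $X\to S$, carry an integral cohomology class of one fiber to the nearby fibers. The parameters at which it has type $(p,p)$ satisfy holomorphic equations, and Weil asked whether the condition is in fact algebraic. The Hodge conjecture predicts that it is. Cattani, Deligne and Kaplan [5] proved this for all polarized integral variations of Hodge structures. We give a short proof of their theorem.

Let $\mathcal V$ be such a variation, of weight $0$ and polarized by $Q$, on a nonsingular complex algebraic variety $S$. Write $\mathbf V$ for the total space of its holomorphic vector bundle. For an integer $K$, the integral vectors $u$ with $Q(u,u)\le K$ form a closed submanifold of $\mathbf V$. Let $S^{(K)}$ be its intersection with the Hodge subbundle $\mathcal F^0$. This is an analytic space, possibly non reduced, whose points are the integral classes of type $(0,0)$ with $Q(u,u)\le K$.

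**Theorem 1.1** ([5, Theorem 1.1]). *The space $S^{(K)}$ is algebraic, and its projection to $S$ is a finite morphism.*

**Corollary 1.2.** *Given an integral class $u$ in one fiber, the points of $S$ at which some parallel transport of $u$ has type $(0,0)$ form a closed algebraic subset.*

**Proof:** This set is the image of an open and closed part of $S^{(K)}$, with $K=Q(u,u)$. ∎

The proof in [5], and its refinement in [13], rest on the several variable $SL(2)$-orbit theorem of [6]. Bakker, Klingler and Tsimerman [3] obtain the algebraicity of Hodge loci from the definability of period maps; the finiteness for fixed $Q(u,u)$ is treated in this way in [2]. That route uses Schmid's one variable $SL(2)$-theory, the several variable norm estimates of [6] and [9], reduction theory, the o-minimality of $\mathbb R_{\rm an,exp}$ and the definable Chow theorem.

None of these is used here, nor are weight filtrations or limiting mixed Hodge structures. From the theory of period maps we quote three facts: they decrease distances, their local monodromy is quasi-unipotent, and the Hodge filtration extends to the canonical extension. The $SL(2)$-theory is replaced by a convexity statement in one real variable, Proposition 3.3. It bounds the rate at which the Hodge norm of an invariant flat section can decay, in terms of the Hodge types occurring in that section.

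We keep several ideas of [5]: the reduction to a local finiteness statement, the use of sequences of classes that are only nearly Hodge, and the displacement of the base point along a partial nilpotent orbit. The equations in 2.4 are essentially those of Schnell [12], whose induction on the vectors $N^\alpha u$ also resembles ours. The proof of 3.3 applies Ahlfors' method of supporting functions [1] to the classical computation behind the theorem of the fixed part [11, §7]. Sabbah and Schnell [10] derive the one variable norm estimates from subharmonicity and comparison with model variations, and 4.4 is in that spirit. Hu, Lü and Zuo [8, §4] prove a sharp Schwarz inequality for flat sections in terms of the weight of the whole variation. What appears to be new is 3.3, whose exponent depends only on the section, and the induction of §4 which it makes possible.

We shall deduce 1.1 from a local statement. Let $\Delta$ be the unit disk, $B=\Delta^{r+l}$ and $B^*=\Delta^{*r}\times\Delta^l$.

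**Theorem 1.3.** *Suppose that $\mathcal V$ is given on $S=B^*$ and has unipotent monodromy. Let $\overline{\mathbf V}\to B$ be the canonical extension [7] of $\mathbf V$. Let $\mathcal J$ be the sheaf of holomorphic functions on $\overline{\mathbf V}$ whose restriction to $\mathbf V$ lies in the ideal of $S^{(K)}$. Then, over some neighborhood $U$ of $0$, the ideal $\mathcal J$ is coherent and defines a subspace proper over $U$.*

**Proof of 1.3 ⇒ 1.1:** The bundle $\mathbf V$ has a unique algebraic structure for which the connection is regular, and this structure is compatible with pull back [7, II.5]. We show that $S^{(K)}$ is a closed subscheme of $\mathbf V$, finite over $S$. This assertion is Zariski local on $S$. It also descends from a finite étale Galois covering, the ideal upstairs being Galois invariant. So we may take $S$ quasi-projective, with monodromy trivial mod $3$.

Choose a smooth projective compactification $\bar S$ with normal crossing boundary. The local monodromies are quasi-unipotent [11, (4.5)] and trivial mod $3$, hence unipotent. The canonical extension $\overline{\mathbf V}$ is an algebraic vector bundle on $\bar S$ inducing the algebraic structure of $\mathbf V$. By 1.3, $\mathcal J$ defines a compact analytic subspace of $\overline{\mathbf V}$ whose part over $S$ is $S^{(K)}$. By GAGA it is a projective subscheme. It is both proper and affine over $\bar S$, hence finite. ∎

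## 2. Notations. Plan of the proof.

**2.1.** We work in the situation of 1.3. With $\mathcal H$ the upper half-plane, the universal covering of $B^*$ is $\tilde B=\mathcal H^r\times\Delta^l$. It maps $z$ to $s$, where $s_j=\exp(2\pi iz_j)$ for $j\le r$ and $s_j=z_j$ for $j>r$. We write $x,y\in\mathbb R^r$ for the real and imaginary parts of $(z_1,\dots,z_r)$, and let $\mathbb C^r$ translate these $r$ coordinates. Put
$$\Sigma=\{z:\ 0\le x_j\le1,\ y_j\ge1\ \ (j\le r),\quad |z_j|\le\tfrac12\ \ (j>r)\},\qquad Y=Y(z)=\max_j y_j,$$
with $Y=1$ if $r=0$.

On $\tilde B$ the local system is a constant lattice $V_{\mathbb Z}\subset V_{\mathbb R}\subset V=V_{\mathbb C}$. Let $G$ be the orthogonal group of $Q$. The period domain $D$ is homogeneous under $G_{\mathbb R}$. It is open in its compact dual $\check D$, which is homogeneous under $G_{\mathbb C}$. A point $F\in D$, with Weil operator $\mathcal C$, determines the Hodge metric $h(u,v)=Q(\mathcal Cu,\bar v)$. The resulting norm on vectors and on operators is written $\|\cdot\|_F$. We also fix a norm $|\cdot|$ on $V$.

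**2.2.** The variation is a holomorphic horizontal map $\Phi:\tilde B\to D$, and we abbreviate $\|\cdot\|_{\Phi(z)}$ to $\|\cdot\|_z$. There are commuting nilpotent rational elements $N_1,\dots,N_r$ of the Lie algebra of $G$ such that
$$\Phi(z+a)=\exp(aN)\Phi(z)\quad(a\in\mathbb Z^r),\qquad\text{where }\ aN=\sum_{j\le r}a_jN_j .$$
We use two results.

**(2.2.1)** *$\Phi$ is Lipschitz for the Poincaré distance $d_P$ on $\tilde B$ and a $G_{\mathbb R}$-invariant Riemannian metric on $D$* [11, (3.17)].

**(2.2.2)** *$\Psi(s)=\exp(-zN)\Phi(z)$ extends to a holomorphic map $B\to\check D$* [11, (4.12)].

The canonical extension is $\overline{\mathbf V}=B\times V$. In it, the flat vector $v$ at $z$ is the point $(s,\exp(-zN)v)$, and the Hodge filtration is $\Psi(s)$.

**Theorem 2.3.** *Let $(z,v)$ run through the pairs in $\Sigma\times V_{\mathbb Z}$ with $v\in\Phi^0(z)$ and $Q(v,v)\le K$. Then $v$ takes finitely many values and $(zN)v$ is bounded.*

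**2.4. Proof of 2.3 ⇒ 1.3:** Let $U$ be the polydisk of radius $\exp(-2\pi)$. For $v\in V_{\mathbb Z}$, put
$$X_v=\{(s,\exp(-zN)v):z\in\tilde B\}.$$
These are the connected components of the manifold of integral vectors. By 2.3, only finitely many of them meet $S^{(K)}$ over $U$.

Fix $v$. Its stabilizer in the unipotent group $\mathbb C^r$, acting by $\exp(-aN)$, is the rational subspace $\{a:(aN)v=0\}$. Choose a linear map $\ell=(\ell_{\alpha j}):\mathbb C^r\to\mathbb C^k$ with this kernel and with $\ell(\mathbb Z^r)=\mathbb Z^k$. Then $\exp(-zN)v=P(\ell(z))$ for a polynomial map $P:\mathbb C^k\to V$. This map is a closed embedding, because orbits of unipotent groups in affine varieties are closed [4, 4.10].

In the coordinates $(s,\lambda)\in B^*\times\mathbb C^k$, the space $X_v\cap S^{(K)}$ is defined by
$$\prod_{j\le r}s_j^{\ell_{\alpha j}}=\exp(2\pi i\lambda_\alpha)\quad(1\le\alpha\le k),\qquad P(\lambda)\in\Psi^0(s).$$
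Indeed, the first equations have independent differentials and say that $\lambda=\ell(z)$ for some $z$ above $s$. Once denominators are cleared, all the equations are holomorphic on $B\times\mathbb C^k$. They thus define a coherent ideal $\mathcal I_v$ on $B\times V$.

By the Nullstellensatz, the functions which lie in $\mathcal I_v$ over $B^*$ form the ideal $\bigcup_q\big(\mathcal I_v:(s_1\cdots s_r)^q\big)$. This increasing union of coherent ideals is locally stationary, hence coherent. Over $U$, $\mathcal J$ is a finite intersection of such ideals, so it is coherent. Its zero set is the closure of $S^{(K)}$.

Finally, each point of $S^{(K)}$ over $U$ is $(s,P(\ell(z)))$ for a pair $(z,v)$ as in 2.3. Since $(zN)v$ is bounded, so is $\ell(z)$. The closure is therefore bounded in the direction of $V$, hence proper over $U$. ∎

**2.5.** The induction requires a statement that survives the application of the $N_j$. We consider sequences $z=z(n)\in\Sigma$ and $u=u(n)\in V_{\mathbb R}$, and usually omit $n$. Constants in $O(\cdot)$ are independent of $n$, and $O(Y^{-\infty})$ means $O(Y^{-k})$ for every $k$.

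For an integer $m\ge0$, call $(z,u)$ an *$m$-sequence* if:

**(a)** for each monomial $N^\alpha$ in the $N_j$, including $1$, the set of values of $N^\alpha u$ has finite intersection with every bounded subset of $V$;

**(b)** $\|u\|_z=O(Y^{-m})$;

**(c)** the distance from $u$ to $\Phi^{-m}(z)$, in the norm $\|\cdot\|_z$, is $O(Y^{-\infty})$.

Condition (a) holds if the $u(n)$ are integral. It also holds if they are integer multiples of one real vector.

**Theorem 2.6.** *Every $m$-sequence has a subsequence on which $u$ is constant and $(yN)u$ is bounded.*

**Proof of 2.6 ⇒ 2.3:** For a pair as in 2.3, $\|v\|_z^2=Q(v,v)\le K$. Any sequence of such pairs is thus a $0$-sequence. By 2.6 its vectors $v$ cannot be pairwise distinct, and, $x$ being bounded, $|(zN)v|$ cannot tend to infinity. ∎

**2.7. Plan.** Suppose that $y$ tends to infinity in the direction $\theta$, and put $T=\theta N$. The case $m+1$ of 2.6 shows that $Tu$ is constant and $T^2u=0$. A first application of 3.3 improves this to $Tu=0$. A second one shows that $(z,u)$ remains an $m$-sequence when $z$ is moved far back along $\theta$. This lowers the dimension of the affine span of the $y(n)$, and induction concludes.

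## 3. Preliminaries.

The first two lemmas are routine consequences of 2.2. The essential estimate is 3.3.

**Lemma 3.1.** *There is a constant $C$ such that*

*(i) $\|u\|_{z'}\le\exp(C\,d_P(z,z'))\,\|u\|_z$ for $z,z'\in\tilde B$;*

*(ii) $C^{-1}Y^{-C}|u|\le\|u\|_z\le CY^C|u|$ for $z\in\Sigma$;*

*(iii) $\|N_j\|_z\le C/y_j$ for $z\in\Sigma$.*

**Proof:** At one point of $D$, the derivative of $F\mapsto\log\|u\|_F$ is bounded uniformly in $u\ne0$. By homogeneity the same bound holds at every point, and (2.2.1) gives (i). A point of $\Sigma$ is at distance $O(1+\log Y)$ from a fixed one, whence (ii).

For (iii), let $k=\lfloor y_j\rfloor$. Subtracting $k$ from $z_j$ gives a point $z'$ at bounded distance from $z$, and $\|\exp(kN_j)u\|_z=\|u\|_{z'}$. By (i), $\|\exp(kN_j)\|_z$ is bounded. So is $\|kN_j\|_z$, since the logarithm of a unipotent operator on $V$ is a fixed polynomial in that operator. ∎

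For nonempty $I\subset\{1,\dots,r\}$, let $s^I$ be obtained from $s$ by setting $s_j=0$ for $j\in I$, and put $\Phi_I(z)=\exp(zN)\Psi(s^I)$.

**Lemma 3.2.** *(i) For $j\in I$, one has $N_j\Phi_I^p(z)\subset\Phi_I^{p-1}(z)$.*

*(ii) There is a constant $C_1$ with the following property. If $z\in\Sigma$ and*
$$\eta:=C_1Y^{C_1}\max_{j\in I}|s_j|\le1,$$
*then $\Phi_I(z)$ lies in $D$, its Hodge norm is within a factor $2$ of $\|\cdot\|_z$, and $\Phi_I(z)=g\Phi(z)$ for some $g\in G_{\mathbb C}$ with $\|g^{\pm1}-1\|_z\le\eta$.*

**Proof:** By transversality, $N_j+2\pi i\,s_j\,\partial/\partial s_j$ maps sections of $\Psi^p$ to sections of $\Psi^{p-1}$. Setting $s_j=0$ gives (i).

The points $s$ and $s^I$ stay in a compact polydisk, on which $\Psi$ is Lipschitz. Let $\mu=\max_I|s_j|$. As $\check D$ is compact and homogeneous, for small $\mu$ we have $\Psi(s^I)=\gamma\Psi(s)$ with $\gamma\in G_{\mathbb C}$ and $|\gamma^{\pm1}-1|=O(\mu)$. Take $g=\exp(zN)\gamma\exp(-zN)$. By 3.1(ii), $\|g^{\pm1}-1\|_z=O(Y^{C'}\mu)$ for a fixed $C'$.

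By the homogeneity of $D$, there is $\delta>0$ such that, whenever $F\in D$, $g\in G_{\mathbb C}$ and $\|g-1\|_F\le\delta$, the point $gF$ lies in $D$ and its norm is within a factor $2$ of $\|\cdot\|_F$. It remains to take $C_1$ large. ∎

**Proposition 3.3.** *Consider a polarized real variation of Hodge structures, of any weight, on a neighborhood of the strip $t_0\le\operatorname{Im}\zeta\le t_1$. Let $u$ be a flat section, and $u_p$ its Hodge component with first index $p$. Assume that each $a_p=\|u_p\|^2$ depends only on $t=\operatorname{Im}\zeta$. Assume also that, for some integers $k$ and $w\ge0$,*
$$\sum_{p\notin[k,\,k+w]}a_p\le\epsilon\qquad\text{on the strip.}$$
*Then, for $t_0<t\le t_1$,*
$$\|u\|_t^2\ \le\ 2^{w+2}\Big(\frac{t_1-t_0}{t-t_0}\Big)^{w}\big(\|u\|_{t_1}^2+\epsilon\big).$$

**Proof:** Renumber the components so that $k=0$. Suppose $u\neq0$, and put
$$M=\|u\|_{t_1}^2+\epsilon,\qquad \sigma_p=a_p-a_{p+1}+a_{p+2}-\cdots,$$
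so that $a_p=\sigma_p+\sigma_{p+1}$. The sum $\sum_p(-1)^pa_p$ is a fixed multiple of $Q(u,\bar u)$. It is therefore constant, of absolute value at most $\|u\|_{t_1}^2$. Hence $\sigma_0\le M$. Also $\sigma_{w+1}\le\epsilon\le M$. If $w=0$ this gives $\|u\|_t^2\le3M$, so let $w\ge1$.

For $1\le p\le w$ put
$$c_p=\binom{w-1}{p-1},\qquad \phi_p=M+\sigma_p/c_p,\qquad\text{and let}\quad \phi=\max(M,\phi_1,\dots,\phi_w).$$
Then $a_0\le\phi_1$, $a_w\le\phi_w$, and $a_p\le(c_p+c_{p+1})\phi$ for $0<p<w$. Thus
$$a_p\le\binom wp\phi\qquad(0\le p\le w).\tag{3.3.1}$$
We shall show that $H=\phi^{-1/w}$ is concave.

Decompose the flat connection in the usual way, as $\nabla^h+\Theta\,d\zeta+\Theta^*d\bar\zeta$. Here $\nabla^h$ preserves the Hodge metric and decomposition, $\Theta$ lowers $p$ by one and commutes with $\nabla^h_{\bar\zeta}$, and $\Theta^*$ is the adjoint of $\Theta$. Flatness of $u$ reads
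$$\nabla^h_\zeta u_p=-\Theta u_{p+1},\qquad \nabla^h_{\bar\zeta}u_p=-\Theta^*u_{p-1}.$$
With $\beta_p=h(\Theta u_p,u_{p-1})=h(u_p,\Theta^*u_{p-1})$, it follows that
$$\partial_\zeta a_p=-\beta_p-\beta_{p+1},\qquad \partial_{\bar\zeta}\beta_p=-\|\Theta u_p\|^2-\|\Theta^*u_{p-1}\|^2 .$$
In particular $\partial_\zeta\sigma_p=-\beta_p$. In terms of derivatives in $t$,
$$\sigma_p'^{\,2}=4|\beta_p|^2,\qquad \sigma_p''=4\|\Theta u_p\|^2+4\|\Theta^*u_{p-1}\|^2 .$$
By Cauchy–Schwarz, $|\beta_p|^2$ is at most $a_{p-1}\|\Theta u_p\|^2$ and at most $a_p\|\Theta^*u_{p-1}\|^2$. Using (3.3.1), we get for $1\le p\le w$
$$\phi\,\sigma_p''\ \ge\ \Big[\binom w{p-1}^{-1}+\binom wp^{-1}\Big]\sigma_p'^{\,2}\ =\ \frac{w+1}{w\,c_p}\,\sigma_p'^{\,2}.$$
That is, $\phi\,\phi_p''\ge(1+1/w)\,\phi_p'^{\,2}$. At a point where $\phi=\phi_p$, this says that $(\phi_p^{-1/w})''\le0$.

So at each interior point, the continuous function $H$ is touched from above by a smooth function whose second derivative there is $\le0$. That function is one of the $\phi_p^{-1/w}$ or the constant $M^{-1/w}$. For $\delta>0$, the difference between $H-\delta t^2$ and an affine function can then have no interior local minimum. Hence $H-\delta t^2$ is concave, and so is $H$.

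Since $H$ is concave and positive, $H(t)\ge\frac{t-t_0}{t_1-t_0}H(t_1)$. Since $\phi(t_1)\le2M$, this gives
$$\phi(t)\le2M\Big(\frac{t_1-t_0}{t-t_0}\Big)^w .$$
Finally $\|u\|_t^2\le2^w\phi(t)+\epsilon$, by (3.3.1). ∎

**3.4.** We shall need the standard variation of weight one, taken over the *lower* half-plane. Let $E$ have real basis $e,f$ and alternating form $Q_E(f,e)=1$. Define $\nu e=f$ and $\nu f=0$. For $\operatorname{Im}\tau<0$, the filtration
$$F^0=E_{\mathbb C},\qquad F^1=\mathbb C\,(e+\tau f),\qquad F^2=0$$
is a Hodge structure $E_\tau$ of weight one, polarized by $Q_E$. Adding a real number $a$ to $\tau$ transforms it by $\exp(a\nu)$. At $\tau=-i\lambda$, $\lambda>0$, the Weil operator sends $e$ to $\lambda f$ and $f$ to $-e/\lambda$. Thus $e$ and $f$ are orthogonal there, with $\|e\|^2=\lambda$ and $\|f\|^2=1/\lambda$.

## 4. Proof of 2.6

**4.1.** Let $(z,u)$ be an $m$-sequence. We pass to subsequences without changing notation. By (b) and 3.1(ii), $|u|=O(Y^{C-m})$.

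If $Y$ has a bounded subsequence, $u$ takes finitely many values on it by (a), and we are done. So assume $Y\to\infty$. If $m>C$, then $u\to0$, so $u=0$ for large $n$ by (a), and we are done again.

We argue by descending induction on $m$, and so assume 2.6 for all $(m+1)$-sequences. For the given $m$, we argue by induction on the dimension $d$ of the affine span of the points $y(n)$. The case $d=0$ has been settled, since $Y$ is then constant.

**4.2.** On a subsequence, $Y$ is one fixed coordinate of $y$, and $y/Y$ has a limit $\theta\in[0,1]^r$. Put
$$I=\{j:\theta_j>0\},\qquad T=\theta N,\qquad b=y-Y\theta,\qquad |b|=\max_j|b_j|.$$
We may also assume that $|b|=\pm b_j$ with a fixed sign and a fixed $j$. Choose a constant $A$ such that $A\theta_j\ge2$ for $j\in I$, and such that
$$\eta(t):=C_1(2t)^{C_1}\exp\big(-\pi t\min_{j\in I}\theta_j\big)\le1\qquad\text{for }t\ge A .$$
Let $\rho=A(1+|b|)$. Then $\rho/Y\to0$, and we may assume $4\rho\le Y$.

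For $\rho\le t\le Y$, consider the point
$$z[t]=z+i(t-Y)\theta,$$
whose imaginary part is $b+t\theta$. Its coordinates outside $I$ are those of $z$. For $j\in I$ one has $b_j+t\theta_j\ge t\theta_j/2\ge1$. So $z[t]\in\Sigma$, and $t\le Y(z[t])\le2t$. Lemma 3.2(ii) therefore applies at $z[t]$, with $\eta\le\eta(t)$.

For each $n$, define
$$F(\zeta)=\exp\big((\zeta-iY)T\big)\,\Phi_I(z).$$
Then $F(it)=\Phi_I(z[t])$ lies in $D$. Adding a real number $a$ to $\zeta$ transforms $F$ by $\exp(aT)\in G_{\mathbb R}$. By 3.2(i), $F$ is horizontal. It is thus a polarized real variation on a neighborhood of the strip $\rho\le\operatorname{Im}\zeta\le Y$. Write $\|\cdot\|_t$ for its Hodge norm at $it$, which is within a factor $2$ of $\|\cdot\|_{z[t]}$.

Call a vector *negligible* if it is $O(Y^{-\infty})$, uniformly in $t$ when it depends on $t$. By 3.1(ii), it does not matter which of the norms $|\cdot|$, $\|\cdot\|_t$, $\|\cdot\|_{z[t]}$ is used. Write $v\sim W$ if $v$ differs from an element of the subspace $W$ by a negligible vector.

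By (b), (c) and 3.2(ii), $u\sim F^{-m}(iY)$. The operators $\exp(i(t-Y)T)$ are bounded by a power of $Y$, so
$$\exp\big(i(t-Y)T\big)u\ \sim\ F^{-m}(it)\qquad(\rho\le t\le Y).\tag{4.2.1}$$
Since $\eta(t)=O(t^{-\infty})$ and $t\le Y$, Lemma 3.2(ii) also lets us return from $F$ to $\Phi$:

**(4.2.2)** *Let $k\ge0$ and $t=t(n)\in[\rho,Y]$. Let $v$ be a sequence of real vectors satisfying (a), with $\|v\|_t=O(t^{-k})$ and $v\sim F^{-k}(it)$. Then $(z[t],v)$ is a $k$-sequence.*

**Lemma 4.3.** *On a subsequence, $Tu$ is constant and $T^2u=0$.*

**Proof:** Let $j\in I$. As $y_j/Y\to\theta_j>0$, 3.1(iii) gives
$$\|N_ju\|_z=O(Y^{-m-1}).\tag{4.3.1}$$
By 3.2(i), $N_ju\sim F^{-m-1}(iY)$. So $(z,N_ju)$ is an $(m+1)$-sequence, by (4.2.2) with $t=Y$. On a subsequence, $N_ju$ is therefore constant and $(yN)N_ju$ is bounded. Dividing by $Y$ and passing to the limit gives $TN_ju=0$. Do this for each $j\in I$, and use $T=\sum_{j\in I}\theta_jN_j$. ∎

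**Proposition 4.4.** *The constant vector $Tu$ is zero.*

**Proof:** Put $\tau=\zeta-iY$. On the strip $\rho\le\operatorname{Im}\zeta\le Y/2$, consider the polarized variation $F(\zeta)\otimes E_\tau$, of weight one, and its real flat section
$$\xi=u\otimes f-Tu\otimes e .$$
Since $T^2u=0$, $\xi$ is killed by $T\otimes1+1\otimes\nu$. The norms of its Hodge components therefore depend only on $t=\operatorname{Im}\zeta$. By 3.4,
$$\|\xi\|_t^2=\frac{\|u\|_t^2}{Y-t}+(Y-t)\,\|Tu\|_t^2 .\tag{4.4.1}$$

At $\zeta=it$, (4.2.1) reads $u+\tau Tu\sim F^{-m}(it)$. Applying $T$ gives
$$Tu\sim F^{-m-1}(it).\tag{4.4.2}$$
The identity
$$\xi=(u+\tau Tu)\otimes f-Tu\otimes(e+\tau f)$$
now shows that the components $\xi_p$ with $p<-m$ are negligible. As $\xi$ is real and the weight is one, so are those with $p>m+1$. Thus 3.3 applies to $\xi$, with $w=2m+1$ and $\epsilon=O(Y^{-\infty})$.

The points $z[Y/2]$ and $z$ are at bounded Poincaré distance. By 3.1(i), (b), (4.3.1) and (4.4.1), we have $\|\xi\|_{Y/2}^2=O(Y^{-2m-1})$. Taking $t_0=\rho$, $t=2\rho$ and $t_1=Y/2$ in 3.3, we find $\|\xi\|_{2\rho}^2=O(\rho^{-2m-1})$. By (4.4.1),
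$$(Y/\rho)^{1/2}\,\|Tu\|_{2\rho}=O(\rho^{-m-1}).$$

Let $q=q(n)$ be the integer part of $(Y/\rho)^{1/2}$. It tends to infinity and is at most $Y$. The vectors $qTu$ are integer multiples of one real vector, so they satisfy (a). By the last estimate, (4.4.2) and (4.2.2), the pair $(z[2\rho],\,qTu)$ is an $(m+1)$-sequence. Hence $qTu$ is constant on a subsequence. As $q\to\infty$, this forces $Tu=0$. ∎

**4.5. End of the proof.** Since $Tu=0$, the norms of the Hodge components of $u$ for $F(\zeta)$ depend only on $\operatorname{Im}\zeta$. By (4.2.1), $u\sim F^{-m}(it)$ for $\rho\le t\le Y$. As $u$ is real, its components with $p\notin[-m,m]$ are negligible. Apply 3.3 with $w=2m$, $t_0=\rho$, $t=2\rho$ and $t_1=Y$:
$$\|u\|_{2\rho}^2=O\big((Y/\rho)^{2m}\,Y^{-2m}\big)=O(\rho^{-2m}).$$
By (4.2.2), $(z[2\rho],u)$ is an $m$-sequence. The imaginary part of $z[2\rho]$ is
$$y'=b+2A(1+|b|)\,\theta .$$

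By the choices made in 4.2, $b$ is the image of $y$ under a fixed linear map that kills $\theta$, and $y'$ is a fixed affine function of $b$. The nonzero vector $\theta=\lim\,(y(n)-y(1))/Y(z(n))$ is parallel to the affine span of the $y(n)$. The affine span of the $y'(n)$ therefore has dimension less than $d$.

By induction on $d$, there is a subsequence on which $u$ is constant and $(y'N)u$ is bounded. Since $y-y'$ is a multiple of $\theta$ and $Tu=0$, we have $(yN)u=(y'N)u$. This proves 2.6, and with it 2.3, 1.3 and 1.1. ∎
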